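\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gbar}{\overline{G}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[Degrees of points with rational $j$-invariant via Jacobians]{Degrees of points with rational $j$-invariant on $X_0(n)$ and $X_1(n)$ via Jacobians}
\author{Claude}
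\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Terao determined the degrees which occur infinitely often among the points with rational $j$-invariant on $X_0(n)$ and $X_1(n)$, by a computer search through modular curves of genus at most one. We prove this classification by hand. The main observation is that a Galois orbit of cyclic subgroups or torsion points forces a piece of $J_0(n)$ or $J_1(n)$ into the Jacobian of the modular curve of the Galois image. In an infinite family this piece must vanish, which leaves only a few small levels. Terao's conditional results, on the degrees which occur finitely often, are not reproved.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$. By the work of Mazur \cite{Maz}, very few of its torsion points and cyclic subgroups are defined over $\Q$, and one may ask for the degrees of their fields of definition. Points of prime order were studied by Gonz\'alez-Jim\'enez and Najman \cite{GJN}, and cyclic subgroups by Najman \cite{Naj} and Novak \cite{Nov}, among others. In geometric terms, one is asking for the degrees of the closed points of $X_1(n)$ and $X_0(n)$ above rational points of the $j$-line. Terao \cite{Ter} recently treated all levels $n$ at once.

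\subsection{Main results}

For $i\in\{0,1\}$, let $\psi_i(m)$ be the degree of $X_i(m)\to X(1)$. Let $D_i(m)$ be the set given in Table \ref{tbl:degrees}, or the empty set if $m$ is not listed. We give a new proof of Terao's unconditional classification.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{Ter}}]\label{thm:main}
Let $n\geq1$ and $i\in\{0,1\}$. The curve $X_i(n)$ has infinitely many closed points of degree $d$ with rational $j$-invariant if and only if
\[
d=e\cdot\deg(X_i(n)\to X_i(m))\quad\text{for some } m\mid n\text{ and } e\in D_i(m).
\]
\end{theorem}

\begin{table}[ht]
\caption{The sets $D_0(m)$ and $D_1(m)$. The levels listed are exactly those for which $X_0(m)$ has genus zero.}\label{tbl:degrees}
\begin{tabular}{rrlrl}
\toprule
$m$ & $\psi_0(m)$ & $D_0(m)$ & $\psi_1(m)$ & $D_1(m)$\\ \midrule
1 & 1 & 1 & 1 & 1\\
2 & 3 & 1, 2 & 3 & 1, 2\\
3 & 4 & 1, 2, 3 & 4 & 1, 2, 3\\
4 & 6 & 1, 3 & 6 & 1, 3\\
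5 & 6 & 1, 2, 4, 5 & 12 & 1, 2, 4, 5, 8, 10\\
6 & 12 & 1, 2 & 12 & 1, 2\\
7 & 8 & 1, 2, 6, 7 & 24 & 1, 3, 6, 7, 18, 21\\
8 & 12 & 1 & 24 & 1, 2\\
9 & 12 & 1, 2 & 36 & 1, 3, 6\\
10 & 18 & 1, 2, 5, 10 & 36 & 1, 2, 4, 5, 10, 20\\
12 & 24 & 1, 3 & 48 & 1, 2, 3, 6\\
13 & 14 & 1, 13 & 84 & 2, 3, 6, 26, 39, 78\\
16 & 24 & 1 & 96 & 2\\
18 & 36 & 1, 2, 4 & 108 & 6, 12\\
25 & 30 & 1, 4 & 300 & 5, 10, 20, 40\\ \bottomrule
\end{tabular}
\end{table}

Terao also determines how entire fibers above the $j$-line decompose and, assuming a conjecture of Zywina \cite{Zyw}, which degrees occur finitely often \cite[Theorems 1.3 and 1.4]{Ter}. We do not reprove these further results.

\subsection{Invariant functions}

A closed point of $X_0(n)$ above $j(E)$ is an orbit on $\PP^1(\Z/n\Z)$ of the mod $n$ Galois image $G$ of $E$. The indicator function of this orbit is $G$-invariant. Now the functions on $\PP^1(\Z/n\Z)$ form a sum of irreducible representations of $\GL_2(\Z/n\Z)$, one for each $d\mid n$. If the $d$-th of these has a $G$-invariant vector, then every newform contributing to $J_0(d)$ also contributes to the Jacobian of the modular curve $X_G$. When $X_G(\Q)$ is infinite, this can only happen if $X_0(d)$ has genus zero. We deduce that the point is pulled back from a single level of genus zero, which explains the shape of Theorem \ref{thm:main}. The same argument with a nebentypus applies to $X_1(n)$. The few unwanted orbits at small levels are then excluded directly, mostly because their stabilizers have too large an index.

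\subsection{Connections to other work}

The proof in \cite{Ter} introduces a closure operation on subgroups of $\GL_2(\widehat\Z)$ and bounds the level of the relevant closed subgroups using the tables of Cummins and Pauli \cite{CP}. A search of the LMFDB with \texttt{Magma} then produces 44 classes for $X_0(n)$ and 118 for $X_1(n)$, whose orbits are computed. We share with that proof the translation into orbits and the use of Hilbert's irreducibility theorem. We use no list of congruence subgroups or of Galois images, not even at prime level. The only tables consulted are those of elliptic curves of small conductor \cite{Cre} and of the genera of the curves between $X_1(d)$ and $X_0(d)$ \cite{JK}.

Several ingredients are classical. That reducible fiber products reflect common constituents of permutation representations goes back to Fried \cite{Fri}. The passage from representations to isogeny factors follows Kani and Rosen \cite{KR}; it was applied to modular curves by de Smit and Edixhoven \cite{dSE} and Chen \cite{Che}. Our index bound is Ogg's count of supersingular points \cite{Ogg}, in the form given by Poonen \cite{Poo}. The arguments with congruence filtrations are of a standard kind; see Lombardo and Tronto \cite{LT} for related results on scalars in Galois images. Points which are not pulled back from a lower level are the primitive points of Bourdon et al.\ \cite{BHK}, studied further in \cite{NYZ}.

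\subsection{Structure of the paper}

Section \ref{sec:prelim} restates the problem in terms of orbits and bounds the groups involved. Section \ref{sec:jac} contains the argument with Jacobians. Sections \ref{sec:x0} and \ref{sec:x1} show that no other degrees occur infinitely often on $X_0(n)$ and $X_1(n)$, and Section \ref{sec:exist} shows that the listed ones do.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orbits and degrees}

Write $K_n=\GL_2(\Z/n\Z)$. Let $V_n$ be the set of vectors of order $n$ in $(\Z/n\Z)^2$, and $P_n=\PP^1(\Z/n\Z)$ the set of lines which they span. The \emph{density} of a subset of $P_n$ or $V_n$ is its size divided by that of the whole set. A subset \emph{comes from level} $m\mid n$ if it is the full preimage of its reduction modulo $m$.

The letter $G$ always denotes a subgroup of some $K_n$ containing $-1$. We write $G(m)$ for its reduction modulo $m\mid n$ and $\Gbar$ for its image in $\PGL_2(\Z/n\Z)$. The indices of $G$ and $\Gbar$ in $K_n$ and $\PGL_2(\Z/n\Z)$ are denoted by $I(G)$ and $I(\Gbar)$. We write $B_0(n)$, $N_{\mathrm s}(n)$ and $N_{\mathrm{ns}}(n)$ for the upper triangular subgroup and the normalizers of the split and non-split Cartan subgroups.

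Let $X(n)/\Q$ be the modular curve of full level $n$. It is irreducible, with field of constants $\Q(\zeta_n)$, and $K_n$ acts on it over $\Q$. Put $X_G=X(n)/G$. For $E/\Q$ with $j(E)\neq0,1728$, let $G_E\leq K_n$ be generated by $-1$ and the image of Galois on $E[n]$. Then $j(E)\in j(X_G(\Q))$ if and only if $G_E$ is conjugate to a subgroup of $G$; see \cite[Section 2]{SZ}. The closed points of $X_0(n)$ and $X_1(n)$ above $j(E)$ correspond to the $G_E$-orbits on $P_n$ and $V_n$ respectively. An orbit of density $\delta$ gives a point of degree $\delta\,\psi_i(n)$.

\begin{definition}
The group $G$ is \textbf{abundant} if $X_G(\Q)$ is infinite. A number is \textbf{allowed for $X_i(n)$} if it equals $e/\psi_i(m)$ for some $m\mid n$ and $e\in D_i(m)$.
\end{definition}

Overgroups, conjugates and reductions of abundant groups are abundant. An abundant group contains some $G_E$, so it has full determinant and contains the image of complex conjugation. Its curve has genus at most one, by Faltings's theorem.

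If a degree occurs infinitely often on $X_i(n)$, then it occurs above infinitely many $j$-invariants having the same group $G_E$, and this group is abundant. For the ``only if'' part of Theorem \ref{thm:main}, it therefore suffices to show that \emph{the orbits of abundant groups have allowed densities}.

\subsection{Abundant subgroups}

\begin{lemma}\label{lem:index}
Let $G\leq K_n$ be abundant.
\begin{enumerate}
\item[(a)] If $6\nmid n$, then $I(G)\leq108$.
\item[(b)] If $n\in\{7,8,9,10,12,13,25\}$, then $X_G$ has genus zero. If moreover $n\neq12$, then $I(G)\leq60$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a prime $p\nmid n$, the reduction of $X_G$ modulo $p$ has a twist over $\FF_{p^2}$ with at least $(p-1)I(G)/12$ rational points \cite[proof of Proposition 3.1]{Poo}. A curve over $\FF_{p^2}$ has $p^2+1$ points if its genus is zero, and at most $(p+1)^2$ if its genus is one. For $p=2$ or $3$, this gives $I(G)\leq60$ and $I(G)\leq108$ respectively.

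If $X_G$ has genus one, then its Jacobian is an isogeny factor of $J_1(n^2)$ by \cite[Appendix A]{RSZB}, and so has conductor dividing $n^2$. For the values of $n$ in (b), all such elliptic curves have rank zero \cite{Cre}.
\end{proof}

\begin{lemma}\label{lem:five}
None of the following groups is abundant: the stabilizers in $K_7$ of $\{0,1,\infty\}$ and of $\{0,\pm1,\infty\}$, the group $N_{\mathrm s}(9)$, and the products $B_0(2)\times N_{\mathrm s}(5)$ and $B_0(3)\times N_{\mathrm{ns}}(4)$.
\end{lemma}

\begin{proof}
The genus is $1+I/12-e_2/4-e_3/3-c/2$, where $I$ is the index, $e_2$ and $e_3$ count elliptic points, and $c$ counts cusps. The values of $(I,e_2,e_3,c)$ are, in order,
\[
(56,0,2,8),\quad(42,2,0,6),\quad(54,6,0,6),\quad(45,3,0,6),\quad(16,0,1,2).
\]
The last two are the componentwise products $(3,1,0,2)\cdot(15,3,0,3)$ and $(4,0,1,2)\cdot(4,2,1,1)$. Each genus is one, so Lemma \ref{lem:index}(b) applies.
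\end{proof}

\begin{lemma}\label{lem:dickson}
Let $\ell$ be a prime and let $G\leq K_\ell$ be abundant.
\begin{enumerate}
\item[(a)] Suppose that $\ell\geq7$ and $G\not\supseteq\SL_2(\FF_\ell)$. Then either the orbits of $G$ on $P_\ell$ have sizes $1$ and $\ell$, or $I(\Gbar)\geq\ell(\ell-1)/2$ and $\ell\nmid|G|$. In the second case, if $\ell=7$, then $\Gbar$ lies in a dihedral group of order $12$ or $16$.
\item[(b)] If $\ell=3$ and $G$ is transitive on $P_3$, then $\Gbar$ is $\PGL_2(\FF_3)\cong S_4$ or is dihedral of order $8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use Dickson's classification \cite[Section 2]{Ser}. If $\ell$ divides $|G|$, then $G$ fixes one line and permutes the others transitively. Otherwise $\Gbar$ lies in a dihedral group of order $2(\ell\pm1)$, or is $A_4$, $S_4$ or $A_5$. Full determinant rules out subgroups of $\PSL_2(\FF_\ell)$, hence $A_4$ and $A_5$, and also $S_4$ when $\ell=7$. Thus $|\Gbar|\leq2(\ell+1)$.

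(b) Complex conjugation acts on $P_3$ as a transposition.
\end{proof}

\begin{lemma}\label{lem:two}
Let $G\leq K_n$ be abundant, where $n=2^a$ or $3\cdot2^a$ with $a\geq2$, and suppose that $G(2)$ is transitive on $P_2$.
\begin{enumerate}
\item[(a)] If $n=2^a$, then every orbit on $V_n$ has density greater than $1/4$.
\item[(b)] If $n=3\cdot2^a$ and $G(3)$ fixes a line, then every orbit on $V_n$ comes from level $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\omega\in G(2)$ of order $3$. Then $M_2(\FF_2)=F\oplus F'$, where $F=\FF_2[\omega]\cong\FF_4$ and $F'=\{X:X\omega=\omega^2X\}$. Conjugation by $\omega$ is trivial on $F$ and irreducible on $F'$. For a normal subgroup $N$ of $G$ and $1\leq j<a$, the space
\[
W_j(N)=\{X\in M_2(\FF_2):1+2^jX\in N(2^{j+1})\}
\]
is stable under this conjugation, so it either lies in $F$ or contains $F'$. If $W_j(N)\supseteq F'$, then the same holds for all larger $j$, because
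\[
(1+2^jX)^2=1+2^{j+1}(X+2^{j-1}X^2)
\]
and $X^2\in F$ for $X\in F'$. Finally, $1+2^jX$ translates a vector $v$ by $2^jXv$, and $Fv=F'v=\FF_2^2$ for $v\in V_2$.

(a) Suppose that an orbit has density $\delta\leq1/4$. Lowering $a$, we may assume that it does not come from level $2^{a-1}$. Then $W_{a-1}(G)\not\supseteq F'$, so each $W_j=W_j(G)$ lies in $F$. Hence $\delta\geq\prod_j(|W_j|/4)$, and
\[
I(G)\geq\prod_j\frac{16}{|W_j|}\geq\frac{4^{a-1}}{\delta}\geq4^a.
\]
For $a\geq3$ this contradicts Lemma \ref{lem:index}. For $a=2$, the element $-1\in G$ gives $|W_1|\geq2$, so $\delta\geq1/2$.

(b) If $W_1(G)\subseteq F$, then the preimage of $\langle\omega\rangle$ in $G(4)$ is abelian. Its subgroup of order $3$ is then normal in $G(4)$, so $G(4)\leq N_{\mathrm{ns}}(4)$, contrary to Lemma \ref{lem:five}. Thus some $g\in G$ is congruent to $1+2X$ modulo $4$ with $0\neq X\in F'$. The commutator of $g$ with a lift of $\omega$ has the same property, and is unipotent modulo $3$. Its cube lies in $N=\ker(G\to G(3))$, so $W_1(N)\supseteq F'$. Therefore every $W_j(N)$ contains $F'$, and every orbit contains whole fibers of $V_n\to V_6$.
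\end{proof}

\section{Invariant functions and Jacobians}\label{sec:jac}

Let $\chi$ be an even character of $(\Z/n\Z)^\times$, of conductor $c$. For $c\mid d\mid n$, let $\mathcal F(d,\chi)$ be the space of functions $f:V_n\to\C$ which factor through $V_d$ and satisfy $f(\lambda v)=\chi(\lambda)f(v)$ for all units $\lambda$. There are pairwise non-isomorphic irreducible representations $\pi(e,\chi)$ of $K_n$ such that, for every $d$,
\begin{equation}\label{eq:casselman}
\mathcal F(d,\chi)=\bigoplus_{c\,\mid\,e\,\mid\,d}\pi(e,\chi).
\end{equation}
For prime powers this consequence of Mackey's formula is in Casselman \cite{Cas}, and the general case follows by taking tensor products. Write $S_2(d,\chi)$ for the space of cusp forms of weight $2$, level $d$ and character $\chi$.

\begin{theorem}\label{thm:jac}
If $G\leq K_n$ is abundant and $\pi(d,\chi)^G\neq0$, then $S_2(d,\chi)=0$.
\end{theorem}

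\begin{proof}
Let $s(\pi)$ be the multiplicity of an irreducible representation $\pi$ in the space $S$ of holomorphic differentials on $X(n)_\C$. As $S$ is defined over $\Q$, we have $s(\overline\pi)=s(\pi)$. The genus of $X_G$ is
\[
\dim S^G=\sum_\pi s(\pi)\dim\pi^G.
\]
By Frobenius reciprocity, the $K_n$-maps from $\C[V_d]$ to $S$ form the space $S_2(\Gamma_1(d))$, with scalars acting as diamond operators. So \eqref{eq:casselman} gives
\[
\sum_{c\,\mid\,e\,\mid\,d}s(\pi(e,\chi))=\dim S_2(d,\chi).
\]
A newform of level $e'$ and character $\chi$ contributes one dimension to the right-hand side for each $e$ with $e'\mid e\mid d$. By induction, $s(\pi(d,\chi))$ is therefore the number of newforms of character $\chi$ and level dividing $d$.

Put $\pi=\pi(d,\chi)$, and suppose that $\pi^G\neq0$ and $S_2(d,\chi)\neq0$. Since $X_G$ has genus at most one, its genus is exactly one, $s(\pi)=1$ and $\pi\cong\overline\pi$. So $\chi$ is real, and there is a unique newform of character $\chi$ whose level $e$ divides $d$. Being unique, it has rational coefficients. It therefore belongs to an elliptic curve over $\Q$, which forces $\chi=1$. Hence $X_0(e)$ has genus one, and $J_0(d)$ is isogenous to a power of $J_0(e)$. The twelve curves $X_0(e)$ of genus one have rank zero \cite{Lig}, so $J_0(d)$ has rank zero.

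The representation $\pi=\pi(d,1)$ is defined over $\Q$, so the corresponding factor of $\Q[K_n]$ is a matrix algebra over $\Q$. A primitive idempotent of this factor cuts out of $\Jac X(n)$ an abelian variety $A/\Q$ of dimension $s(\pi)=1$. For $H\leq K_n$, the idempotent $|H|^{-1}\sum_{h\in H}h$ has rank $\dim\pi^H$ in this matrix algebra, so $A^{\dim\pi^H}$ is an isogeny factor of $\Jac X_H$. Both $G$ and the preimage of $B_0(d)$ fix a nonzero vector of $\pi$. Thus $\Jac X_G$ is isogenous to $A$, which is a factor of $J_0(d)$. It follows that $X_G(\Q)$ is finite, a contradiction.
\end{proof}

\begin{theorem}\label{thm:level}
Let $G\leq K_n$ be abundant. Every $G$-orbit $\Omega\subseteq P_n$ comes from a level $m$ for which $X_0(m)$ has genus zero.
\end{theorem}

\begin{proof}
Suppose that $X_0(n)$ has positive genus. By induction, it is enough to show that $\Omega$ comes from a proper divisor of $n$.

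For $d\mid n$, let $\Omega_d\subseteq P_n$ be the preimage of the reduction of $\Omega$ modulo $d$, and let $\phi_d$ be its indicator function, scaled to have mean $1$. Since $\Omega$ is a single orbit, $\phi_d$ is the average of $\phi_n$ along the fibers of $P_n\to P_d$, that is, the projection of $\phi_n$ to $\mathcal F(d,1)$. Hence
\[
\phi_d=\sum_{e\mid d}f_e,
\]
where $f_e\in\pi(e,1)^G$ is the component of $\phi_n$ in \eqref{eq:casselman}. By Theorem \ref{thm:jac}, we have $f_e=0$ unless $X_0(e)$ has genus zero. If $n$ is a power of a prime $p$, this gives $\phi_n=\phi_{n/p}$, as required.

Otherwise there are primes $p\neq q$ dividing $n$ such that the $\{p,q\}$-part of $n$ is not a level of genus zero: if $n$ has more than two prime factors, take two odd ones. Every $e$ with $f_e\neq0$ then divides $n/p$ or $n/q$, so
\begin{equation}\label{eq:square}
\phi_n+\phi_{n/pq}=\phi_{n/p}+\phi_{n/q}.
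\end{equation}
Comparing supports gives $\Omega_{n/pq}=\Omega_{n/p}\cup\Omega_{n/q}$. By the Chinese remainder theorem, a fiber of $P_n\to P_{n/pq}$ inside $\Omega_{n/pq}$ is a product $Y\times Z$, which meets $\Omega_{n/p}$ and $\Omega_{n/q}$ in sets of the form $Y\times Z'$ and $Y'\times Z$. These cover $Y\times Z$ only if $Z'=Z$ or $Y'=Y$; say the former holds. As $G$ permutes these fibers transitively, $\Omega_{n/p}=\Omega_{n/pq}$. Then \eqref{eq:square} gives $\phi_n=\phi_{n/q}$.
\end{proof}

For non-trivial characters, we need to know when the conclusion of Theorem \ref{thm:jac} can hold.

\begin{lemma}\label{lem:chars}
If $\chi\neq1$ is even, then $S_2(d,\chi)=0$ exactly in the following cases.
\begin{center}
\begin{tabular}{ccl@{\qquad}ccl}
\toprule
conductor & order & $d$ & conductor & order & $d$\\ \midrule
$5$ & $2$ & $5,10,15,20,25$ & $13$ & $2,3$ & $13$\\
$7$ & $3$ & $7,14$ & $15$ & $4$ & $15$\\
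$8$ & $2$ & $8,16,32$ & $17$ & $2,4$ & $17$\\
$9$ & $3$ & $9,27$ & $19$ & $3$ & $19$\\
$11$ & $5$ & $11$ & $21$ & $2$ & $21$\\
$12$ & $2$ & $12,24$ & & & \\ \bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Let $g$ be the genus of $X_0(d)$. The $\chi$-part of the differentials on the abelian cover $X_1(d)\to X_0(d)$ is $H^0(X_0(d),\Omega^1\otimes L)$ for a line bundle $L$ of non-negative degree, so it has dimension at least $g-1$. We may thus assume that $g\leq1$, that is, $d\leq21$ or $d\in\{24,25,27,32,36,49\}$. The genus of the intermediate curve $X_\Delta(d)$ is the sum of $\dim S_2(d,\chi)$ over the characters trivial on $\Delta$, and Galois conjugate characters contribute equally. The list can therefore be read off from these genera, given in \cite[Theorem 1.1 and Table 1]{JK}.
\end{proof}

\section{Degrees on $X_0(n)$ which occur infinitely often}\label{sec:x0}

\begin{theorem}\label{thm:x0}
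Let $G\leq K_n$ be abundant. The density of every $G$-orbit $\Omega\subseteq P_n$ is allowed for $X_0(n)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:level}, we may assume that $n$ appears in Table \ref{tbl:degrees}. Let $d_m$ be the size of the reduction of $\Omega$ modulo $m$. For $m\mid n$, the ratio $d_n/d_m$ is an integer not exceeding $\psi_0(n)/\psi_0(m)$. For $n\in\{1,2,3,4,6\}$, this alone shows that the density is allowed. We take the other levels in turn.

\emph{Level $5$.} We must exclude $d_5=3$. The stabilizer of $\{0,1,\infty\}$ in $\PGL_2(\FF_5)$ is generated by $z\mapsto1/z$ and $z\mapsto1-z$. Both have determinant $-1$, a square modulo $5$, so $G$ would not have full determinant.

\emph{Level $7$.} We must exclude $d_7\in\{3,4,5\}$. In these cases $G$ preserves a set of three or four points, which we may take to be $\{0,1,\infty\}$, $\{0,\pm1,\infty\}$ or $\{0,1,3,\infty\}$. Lemma \ref{lem:five} excludes the first two. The third has stabilizer $A_4\leq\PSL_2(\FF_7)$.

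\emph{Level $13$.} As $I(G)\leq60<78$, Lemma \ref{lem:dickson}(a) gives $d_{13}\in\{1,13,14\}$.

\emph{Levels $8$ and $16$.} If $d_2\leq2$, then $d_n$ is a power of $2$, and the density is allowed. If $d_2=3$, then the density is a power of $1/2$. It exceeds $1/4$ by Lemma \ref{lem:two}(a), so it is $1$ or $1/2$.

\emph{Levels $9$ and $25$.} Write $n=p^2$. We may assume that $\Omega$ does not come from level $p$. An element $1+pX$ of $G$ acts on the fiber of $P_n$ above a line of $P_p$ by a translation, which is non-trivial unless $X$ preserves that line. So each such $X$ preserves $d_p$ given lines, and Lemma \ref{lem:index}(b) gives
\begin{equation}\label{eq:psquare}
p^{\min(d_p,3)}\,I(G(p))\leq I(G)\leq60.
\end{equation}

For $p=5$, this forces $d_5=1$, since the stabilizer of a pair of lines has index $15$. Then $G$ acts on a fiber of five points by affine maps, the multiplier being the ratio of the two eigenvalues modulo $5$. An element of non-square determinant acts as a $4$-cycle, so $d_{25}\in\{1,4\}$.

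For $p=3$, we must exclude $d_9\in\{4,8\}$. Here $d_3\in\{2,4\}$, and $\Omega$ contains one or two of the three points in each fiber which it meets. Passing to the complement in these fibers if necessary, we find a $G$-stable set $\Sigma\subset P_9$ of $d_3$ points, distinct modulo $3$. If $d_3=2$, then $G\leq N_{\mathrm s}(9)$, contrary to Lemma \ref{lem:five}. If $d_3=4$, then \eqref{eq:psquare} and full determinant give $G(3)=K_3$, so $G$ induces every permutation of $\Sigma$. Taking $\Sigma=\{0,1,\infty,t\}$, we see that $z\mapsto1/(1-z)$ fixes $t$. But $t^2-t+1$ has no root modulo $9$.

\emph{Level $18$.} We have $d_{18}=rd_9$ with $r\leq3$ and $d_9\in\{1,2,3,6,9,12\}$, and all of these values give allowed densities.

\emph{Level $10$.} We have $d_{10}=rd_5$ with $r\leq3$ and $d_5\in\{1,2,4,5,6\}$, and must exclude $d_{10}\in\{4,8\}$. In these cases $r\leq2$ and $d_5\in\{2,4\}$, so $G(5)$ lies in the $2$-group $N_{\mathrm s}(5)$. An element of order $3$ in $G$ would be trivial modulo $5$ and would force $r=3$. Hence $G\leq B_0(2)\times N_{\mathrm s}(5)$, contrary to Lemma \ref{lem:five}.

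\emph{Level $12$.} We have $d_{12}=rd_4$ with $r\leq4$ and $d_4\in\{1,2,3,4,6\}$, and must exclude $d_{12}=9$. In that case $d_2=d_3=3$, so $\Omega$ comes from level $6$ by Lemma \ref{lem:two}(b). But then $d_{12}$ is even.
\end{proof}

\section{Degrees on $X_1(n)$ which occur infinitely often}\label{sec:x1}

\subsection{The characters of an orbit}

Let $G\leq K_n$ be abundant and let $v\in V_n$. Let $\Omega\subseteq P_n$ be the orbit of the line $\langle v\rangle$, let $\delta$ be its density, and define $d_m$ as above. Put
\[
\Delta=\{\lambda\in(\Z/n\Z)^\times:\lambda v\in Gv\}.
\]
This is a subgroup containing $-1$. Let $\cX$ be the group of characters of $(\Z/n\Z)^\times/\Delta$, and let $k=|\cX|$. The orbit $Gv$ has density $\delta/k$.

Every scalar in $G$ lies in $\Delta$. Consequently
\begin{equation}\label{eq:scalars}
I(G)\geq k\,I(\Gbar),
\end{equation}
and for each $\chi\in\cX$, the map $\chi\circ\det$ is a character of $\Gbar$ of the same order as $\chi$.

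For $\chi\in\cX$, define $f_\chi(\lambda gv)=\chi(\lambda)$ for units $\lambda$ and $g\in G$, and put $f_\chi=0$ elsewhere. This is a nonzero $G$-invariant element of $\mathcal F(n,\chi)$. By Theorem \ref{thm:jac}, its component in $\pi(d,\chi)$ vanishes unless $S_2(d,\chi)=0$. So every non-trivial $\chi\in\cX$ is listed in Lemma \ref{lem:chars}. The product of two independent listed characters of the same prime order is never listed, so $\cX$ is cyclic.

Suppose that $\cX$ is generated by $\chi\neq1$. Then $Gv$ is the set on which $f_\chi=1$. It therefore comes from the least common multiple $L$ of the levels $d\mid n$ listed for $\chi$. Replacing $n$ by $L$ changes neither $\delta$ nor $\cX$. Thus, \emph{unless $\chi$ has conductor $5$, we may assume that $n$ is one of the levels listed for $\chi$}. For conductor $5$ we use the following lemma instead.

\begin{lemma}\label{lem:mod5}
If $\cX$ contains the quadratic character of conductor $5$, then $\Omega$ does not come from a level prime to $5$.
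\end{lemma}

\begin{proof}
Suppose that it does. Write $n=5^bn'$ with $5\nmid n'$, and let $G'\leq G$ be the stabilizer of $\langle v\rangle$ modulo $n'$. Then $G'$ is transitive on $P_{5^b}$. The stabilizer of $\langle v\rangle$ multiplies $v$ by elements of $\Delta$, which are $\pm1$ modulo $5$. It has odd index in the stabilizer in $G'$ of $\langle v\rangle$ modulo $5$, so the latter also acts on this line by $\pm1$. By transitivity, no element of $H=G'(5)$ has eigenvalue $\pm2$. In particular, no element of $H$ has square $-1$.

As $H$ is transitive on the six points of $P_5$, a Sylow $2$-subgroup $T$ of $H$ fixes no line and has an orbit consisting of two lines. An element $h\in T$ exchanging them has scalar square, so $h^2=1$. In a basis adapted to the two lines, the elements of $T$ fixing both are of the form $\diag(\pm1,\pm1)$. The element $\diag(1,-1)$ is not among them, since its product with $h$ has square $-1$. Hence $T=\langle-1,h\rangle$, which fixes the eigenlines of $h$, a contradiction.
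\end{proof}

\subsection{Computing the densities}

\begin{theorem}\label{thm:x1}
The density $\delta/k$ of $Gv$ is allowed for $X_1(n)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:x0}, $\delta$ is allowed for $X_0(n)$. Table \ref{tbl:degrees} shows that it is then allowed for $X_1(n)$, using $\psi_0(16)=\psi_1(8)$ and $\psi_0(18)=\psi_1(9)$. This settles the case $k=1$. Otherwise let $\chi$ generate $\cX$. We argue according to its conductor, with $n$ reduced as above.

\emph{Conductor $5$.} By Theorem \ref{thm:level} and Lemma \ref{lem:mod5}, the orbit $\Omega$ comes from a level $m\in\{5,10,25\}$, and $\delta\neq1$. Half of any number other than $1$ which is allowed for $X_0(m)$ is allowed for $X_1(m)$.

\emph{Conductor $8$.} Here $n\in\{8,16,32\}$, and $\delta/2$ is allowed unless $\delta=1/2$. In that case $3$ divides $|\Omega|$, so $d_2=3$. This contradicts Lemma \ref{lem:two}(a).

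\emph{Conductor $12$.} Here $n\in\{12,24\}$, and $\delta/2$ is allowed unless $\delta=3/4$. In that case $d_{12}=18$, so $d_2=d_3=3$. By Lemma \ref{lem:two}(b), the orbit $Gv$ comes from level $6$. Then $7\in\Delta$, whereas $\chi(7)=-1$.

\emph{Conductor $9$.} Here $n\in\{9,27\}$, and $\delta/3$ is allowed unless $\delta\in\{1,1/6\}$.

Suppose that $\delta=1$. By Lemma \ref{lem:dickson}(b), the group $\overline{G(3)}$ contains the normal four-group of $S_4$, which acts on $M_2(\FF_3)/\FF_3$ through its three non-trivial characters. The kernel of $\Gbar\to\overline{G(3)}$ is filtered by submodules of this space, so every character of $\Gbar$ is trivial on it. But $\overline{G(3)}$ has no character of order $3$, whereas $\chi\circ\det$ has order $3$.

Suppose that $\delta=1/6$. Then $d_9=2$ by Theorem \ref{thm:level}, and $d_3=1$ because $N_{\mathrm s}(9)$ is not abundant. So $G$ fixes the third point of a fiber of $P_9\to P_3$. In a suitable basis, $G(9)\leq B_0(9)$ and $v=(1,3)$. Conjugate the preimage of $G$ in $\GL_2(\Z_3)$ by $\diag(1,1/3)$. This gives an open subgroup $G'$ of $\GL_2(\Z_3)$ whose reduction modulo $3$ is the diagonal group. The conjugation amounts to a rational $3$-isogeny, so $G'(9)$ is abundant. The map $\diag(1,1/3)$ multiplies Haar measure on $\Q_3^2$ by $3$, so the $G'$-orbit of $v'=(1,1)$ has density $1/6$ among primitive vectors. Its reduction modulo $3$ has density $1/2$.

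Let $W=\{X\in M_2(\FF_3):1+3X\in G'(9)\}$. If $Wv'=\FF_3^2$, then repeated cubing would show that the orbit of $v'$ comes from level $3$, which it does not. So $W$ maps $(1,1)$ into a line, and by conjugation it also maps $(1,-1)$ into a line. Thus $W$ has codimension at least $2$, and $I(G'(9))\geq12\cdot9$, contrary to Lemma \ref{lem:index}(b).

\smallskip
In the remaining cases $n\in\{\ell,2\ell,3\ell\}$ for a prime $\ell\geq5$ dividing the conductor, and $I(G)\leq108$. We claim that $G(\ell)\not\supseteq\SL_2(\FF_\ell)$. Otherwise, since $\SL_2(\FF_\ell)$ is perfect and $K_{n/\ell}$ is solvable, $G$ would contain $1\times\SL_2(\FF_\ell)$. Then $\Delta$ would contain every unit $\lambda\equiv1\pmod{n/\ell}$, and $\ell$ would not divide the conductor.

\emph{Conductors $11$, $13$, $17$ and $19$.} Here $n=\ell$. If $\delta=1$, then \eqref{eq:scalars} and Lemma \ref{lem:dickson}(a) give $I(G)\geq\ell(\ell-1)\geq110$, which is impossible. So $\ell=13$, $d_{13}\in\{1,13\}$ and $k\in\{2,3\}$, and $\delta/k$ is allowed.

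\emph{Conductor $7$.} Here $n\in\{7,14\}$. If $d_7\in\{1,6,7\}$, then $\Omega$ comes from level $7$ by Theorem \ref{thm:level}, and $\delta/3=d_7/24$ is allowed. Otherwise $d_7\in\{2,8\}$. By Lemma \ref{lem:dickson}(a), $\Gbar\leq D\times K_{n/7}$ with $D$ dihedral of index $21$ or $28$ in $\PGL_2(\FF_7)$. By \eqref{eq:scalars} we have $I(\Gbar)\leq36$, so $\Gbar=D\times K_{n/7}$. But this group has no character of order $3$.

\emph{Conductors $15$ and $21$.} Here $n=3\ell$. Suppose first that $d_3=4$. By Lemma \ref{lem:dickson}(b), $G(3)$ is $K_3$ or its semidihedral Sylow $2$-subgroup, and in both groups every non-trivial normal subgroup contains $-1$. The scalar $(-1,1)\in K_3\times K_\ell$ is not in $G$, as $\chi$ is non-trivial on it. So $G\to G(\ell)$ is injective. Since $G(\ell)$ does not contain $\SL_2(\FF_\ell)$, its index is at least $3$, and $I(G)\geq48\cdot3$, which is impossible.

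If $d_3<4$, then $\Omega$ comes from level $3$, by Theorem \ref{thm:level}. For $\ell=5$, this contradicts Lemma \ref{lem:mod5}, since $\chi^2$ has conductor $5$. For $\ell=7$, Lemma \ref{lem:dickson}(a) and \eqref{eq:scalars} give $I(G)\geq2\cdot4\cdot21$, which is again impossible.
\end{proof}

\section{Realizing the degrees}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:x0} and \ref{thm:x1} give the ``only if'' part. For the converse, let $m\mid n$, and let $H\leq K_m$ contain $-1$ and satisfy $X_H\cong\PP^1_\Q$. By Hilbert's irreducibility theorem for $X(n)\to X_H$, there are infinitely many $j(E)\in\Q$ for which $G_E$ is the full preimage of $H$ in $K_n$. The orbits of this preimage have the same densities as those of $H$. It therefore suffices to find, for each $e\in D_i(m)$, such a group $H$ with an orbit of density $e/\psi_i(m)$.

The orbits of $B_0(p)$ on $P_p$ have sizes $1,p$, and those of $B_0(p^2)$ on $P_{p^2}$ have sizes $1,p-1,p^2$. Orbit sizes multiply over coprime levels, and $B_0(m)$ always fixes a line. So $B_0(m)$ accounts for all of $D_0(m)$, except when $m\in\{3,4,5,7\}$. For $p\in\{3,5,7\}$, the missing sizes $2$ and $p-1$ are supplied by $N_{\mathrm s}(p)$, whose curve $X_0^+(p^2)$ has genus zero and a rational cusp. For $m=4$, the group generated by $-1$, $\mat0110$ and $\mat0{-1}1{-1}$ has the orbit $\{0,1,\infty\}$. Its curve has genus zero, real points and good reduction away from $2$, so it is $\PP^1_\Q$; see \cite[Proposition 3.1]{SZ}.

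These groups contain all scalars, so their orbits on $V_m$ have the same densities as their orbits on $P_m$. The elements of $D_1(m)$ not obtained in this way correspond to the densities $r/(k\psi_0(m))$ below.
\begin{center}
\begin{tabular}{c|ccccccccc}
$m$ & 5 & 7 & 8 & 9 & 10 & 12 & 13 & 16 & 25\\ \hline
$k$ & 2 & 3 & 2 & 3 & 2 & 2 & 2, 3 & 2 & 2\\
$r$ & 1, 5 & 1, 7 & 1 & 1 & 1, 5 & 1, 3 & 1, 13 & 1 & 1, 4
\end{tabular}
\end{center}
In each case, Lemma \ref{lem:chars} provides a character $\chi$ of prime order $k$ with $S_2(m,\chi)=0$. Put
\[
H=\left\{\mat ab0d\in B_0(m):\chi(a)=1\right\}.
\]
Then $X_H$ is a quotient of $X_1(m)$ of genus zero. It has a rational cusp, so $X_H\cong\PP^1_\Q$. The orbit of $(1,0)$ gives $r=1$, and for $m=25$ the orbit of $(1,5)$ gives $r=4$.

In the other cases, $r=p$ is a prime exactly dividing $m$. Write $\chi=\chi_p\chi'$, with $\chi_p$ and $\chi'$ characters modulo $p$ and $m/p$, and replace the condition $\chi(a)=1$ by $\chi_p(d)\chi'(a)=1$. This amounts to conjugating by the Atkin--Lehner matrix $\mat01p0$ at $p$, so the new modular curve is isomorphic to $X_H$. The vector congruent to $(0,1)$ modulo $p$ and to $(1,0)$ modulo $m/p$ has an orbit of density $p/(k\psi_0(m))$, as required.
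\end{proof}

\end{document}
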